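\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{TheoremABC}{Theorem}
\renewcommand{\theTheoremABC}{\Alph{TheoremABC}}
\newtheorem{CorollaryABC}[TheoremABC]{Corollary}
\newtheorem{QuestionABC}[TheoremABC]{Question}
\newtheorem{Lemma}{Lemma}[subsection]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
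\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Brackets compatible with a Feigin--Odesskii bracket]{Poisson brackets compatible with a generically symplectic Feigin--Odesskii bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be a Feigin--Odesskii bracket of type $q_{n,k}$ with $\gcd(n,k+1)=1$. We prove that every Poisson pencil through $\Pi$ comes from an exceptional pair on a rational elliptic surface. We then describe all linear spaces of Poisson brackets containing $\Pi$ in terms of root subsystems of $E_8$. Their dimension is at most $10$, whereas without the condition on $(n,k)$ it is unbounded.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$.

A stable bundle $\VV$ of rank $k$ and degree $n>0$ on an elliptic curve $E$ determines, up to a scalar, a Poisson bracket on $\P H^0(E,\VV)^*$. This is the Feigin--Odesskii (FO) bracket of type $q_{n,k}$ (see \cite{FO,P98}). It is generically symplectic exactly when $\gcd(n,k+1)=1$. Two Poisson brackets are \emph{compatible} if their linear span consists of Poisson brackets.

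The main source of compatible FO brackets is a theorem of Hua and Polishchuk \cite[Theorem~4.4]{HP}, which extends a construction of Odesskii and Wolf \cite{OW}. Let $S$ be a smooth projective surface with $H^{>0}(\OO_S)=0$ and $h^0(\om_S^{-1})>1$. Let $(\OO_S,\VV)$ be an exceptional pair of vector bundles with $-K_S\cdot c_1(\VV)>0$. Then there is a linear map
\[
\kappa\colon H^0(S,\om_S^{-1})\to H^0\bigl(\P H^0(S,\VV)^*,{\textstyle\bigwedge}^2T\bigr)
\]
whose image consists of Poisson brackets, and which sends the equation of a smooth anticanonical curve $E$ to the FO bracket of $\VV|_E$. Using this map, Polishchuk and Rains \cite{PR} included every FO bracket in a $5$-dimensional linear space of Poisson brackets.

Markarian and Polishchuk asked whether all compatible pairs of FO brackets arise from surfaces. They proved this for $k=1$ in \cite{MP1}, and for $(n,k)=(5,2)$ in \cite[Theorem~B]{MP2}. In the latter case they also found all linear spaces spanned by compatible FO brackets; the largest have dimension $6$. We answer their question for all generically symplectic types, and we allow the second bracket to be arbitrary. Rational elliptic surfaces are always assumed to be relatively minimal and to have a section.

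\begin{TheoremABC}\label{A}
Let $\Pi$ be an FO bracket of type $q_{n,k}$ on $P=\P^{n-1}$, where $0<k<n$ and $\gcd(n,k+1)=1$. Let $\Pi'$ be any Poisson bracket on $P$ not proportional to $\Pi$. Then $\Pi'$ is compatible with $\Pi$ if and only if there exist a rational elliptic surface $S$, an exceptional pair $(\OO_S,\VV)$ with $\VV$ a bundle of rank $k$ and $-K_S\cdot c_1(\VV)=n$, and an isomorphism $P\simeq\P H^0(S,\VV)^*$, such that
\[
\langle\Pi,\Pi'\rangle=\kappa\bigl(H^0(S,\om_S^{-1})\bigr).
\]
\end{TheoremABC}

Nothing is assumed about the degenerate members of the pencil, and $S$ may have additive or non-reduced fibers. To describe larger linear spaces, we attach to $(S,\VV)$ the root system
\[
R(S,\VV)=\{\alpha\in\Pic S\mid \alpha^2=-2,\ \alpha\cdot K_S=\alpha\cdot c_1(\VV)=0\}.
\]
It embeds in the lattice $K_S^\perp/K_S\simeq E_8$.

\begin{TheoremABC}\label{B}
Let $\Pi$ be as in Theorem~\ref{A}.
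\begin{enumerate}
\item[(i)] For every $(S,\VV)$ as in Theorem~\ref{A}, the root system $R(S,\VV)$ has the form $A_{r_1}\oplus\dots\oplus A_{r_s}$. Each summand $A_{r_i}$ determines a linear space of Poisson brackets of dimension $r_i+2$ containing the pencil $\im\kappa$.
\item[(ii)] Every linear space of Poisson brackets of dimension $\ge3$ containing $\Pi$ lies in one of these spaces, for some $(S,\VV)$.
\end{enumerate}
\end{TheoremABC}

For example, let $S$ be the blow-up of a quintic del Pezzo surface in $G(2,5)$ at the base points of an anticanonical pencil, and let $\VV$ be the dual universal bundle. Then $R=A_4\oplus A_4$, in agreement with the two kinds of $6$-dimensional spaces in \cite{MP2}.

\begin{CorollaryABC}\label{C}
For $\Pi$ as in Theorem~\ref{A}, the maximal dimension of a linear space of Poisson brackets containing $\Pi$ depends only on $(n,k)$. It is at most $10$, and at most $9$ unless $3\mid n$. It equals $10$ for $(n,k)=(15,13)$.
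\end{CorollaryABC}

The condition $\gcd(n,k+1)=1$ cannot be dropped here: a bracket of type $q_{4a,2a-1}$ lies in a linear space of dimension $a$ (Proposition~\ref{unbounded}). We do not classify compatible pairs when $\gcd(n,k+1)>1$.

The proof of Theorem~\ref{A} goes as follows. The symplectic leaves of codimension $2$ of the members of a pencil are parametrized by an elliptic surface $X$. This gives a rational map from $P$ to the Hilbert scheme $X^{[m]}$, where $n=2m+1$. The idea of such a map comes from the local theory of Gelfand and Zakharevich \cite{GZ} (see also \cite{Bi}). An explicit formula for $\Pi^{-1}$ shows that $X$ is rational and that the map is \'etale in codimension $1$. Restricting the universal ideal sheaf to a line in $P$ produces two bundles on $X$. The main point is to control them on the singular fibers, which we do by one dimension count for all Kodaira types.

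We have no closed formula for the dimension in Corollary~\ref{C}, and we leave the following open.

\begin{QuestionABC}
Is every space in Theorem~\ref{B} obtained from an exceptional pair on a weak del Pezzo surface of degree $r_i+1$?
\end{QuestionABC}

\section{Generalities}

An open subset is \emph{big} if its complement has codimension $\ge2$. We write $\hom$ for $\dim\Hom$, and KS for Kodaira--Spencer.

\subsection{Normalized pairs}

Let $A,B$ be simple objects of $D^b(E)$ such that $\Ext^*(A,B)$ is concentrated in degree $0$. The cotangent space to $\P\Hom(A,B)$ at $f$ is $f^\perp\subset\Ext^1(B,A)$. Triple Massey products define a bivector
\[
\Pi_f(a\wedge b)=\langle f,MP(a,f,b)\rangle .
\]
For $(A,B)=(\VV[-1],\OO)$ this is the FO bracket \cite[Lemma~2.1]{HP}. The formula is preserved, up to a scalar, by equivalences and anti-equivalences of derived categories.

Complete $f$ to a triangle $A\to B\xrightarrow{i}F\xrightarrow{\delta}A[1]$. By \cite{GM}, the map
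\begin{equation}\label{conormal}
\End(F)\to\Ext^1(B,A),\qquad \phi\mapsto\delta\phi i,
\end{equation}
identifies $\End(F)/\C$ with the conormal Lie algebra $\ker\Pi_f$. The map \eqref{conormal} is Serre dual to the KS map $\Hom(A,B)\to\Ext^1(F,F)$ of the family of cones. Hence $\im\Pi_f$ is the kernel of the KS map on $T_f\P\Hom(A,B)$.

\begin{Lemma}\label{normalize}
Let $\gcd(n,k)=\gcd(n,k+1)=1$ and $0<k<n$, so that $n=2m+1\ge3$. An FO bracket of type $q_{n,k}$ is the bracket of a pair of stable bundles $(A,B)$ of ranks $j$ and $j+1$ with the same determinant, of degree $-n$. Here $1\le j\le m$, and
\begin{equation}\label{congr}
(j+1)(k+1)\equiv1\quad\text{or}\quad j(k+1)\equiv-1\pmod n.
\end{equation}
\end{Lemma}

\begin{proof}
The cone of $\VV[-1]\to\OO$ has primitive class $(\operatorname{rk},\deg)=(k+1,n)$, which we move to $(1,0)$ by an autoequivalence. The pair acquires classes $(j,-n)$ and $(j+1,-n)$. Pairing with the class of a point gives $(j+1)(k+1)\equiv1$. The stabilizer of $(1,0)$ changes $j$ by any multiple of $n$, so we may assume $0<j<n-1$. Duality replaces $j$ by $n-1-j$, so we may assume $j\le m$. After an even shift both objects are bundles. A twist by a line bundle of degree $0$ makes their determinants equal.
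\end{proof}

From now on we fix $n$, $k$, $m$ and $j$ as in this lemma.

\subsection{Bundles on a fiber of an elliptic surface}

Let $Y$ be a non-multiple fiber of a relatively minimal elliptic surface $X$. It may be smooth, reducible or non-reduced. We have $\om_Y\simeq\OO_Y$ and $H^0(\OO_Y)=\C$. For a coherent sheaf $G$ on $Y$, let $[G]$ be its first Chern class on $X$. The number $[G]^2$ is even and nonpositive, and it vanishes only if $[G]\in\mathbb ZY$. If $A$ is a bundle on $Y$ of rank $r$ with determinant $N^{-1}$, then
\[
\chi(A,G)=r\chi(G)+N\cdot[G],\qquad \Ext^1(A,G)\simeq\Hom(G,A)^*.
\]

The next lemma uses the isotropy argument known from Laumon's work on the global nilpotent cone \cite{La}.

\begin{Lemma}\label{isotropy}
For a flat family of sheaves $G$ on $Y$ over a smooth variety, the KS map at a general point has rank at most $\hom(G,G)+[G]^2/2$.
\end{Lemma}

\begin{proof}
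The space $\Ext^1_Y(G,G)$ embeds in $\Ext^1_X(G,G)$, which has dimension $2\hom(G,G)+[G]^2$. Since $\om_X$ is trivial near $Y$, the form $\operatorname{tr}(a\circ b)$ on $\Ext^1_X(G,G)$ is nondegenerate. So it suffices to show that the KS image is isotropic.

After a generically finite base change and shrinking, the family has a filtration with flat quotients, each pushed forward from the normalization of a reduced component of $Y$. The KS classes respect this filtration, so the trace is the sum of the traces for the quotients. Each of these factors through $\Ext^2$ on a smooth curve, and hence vanishes.
\end{proof}

\begin{Lemma}\label{exist}
Let $N$ be a line bundle of degree $n$ on $Y$, and let $r>0$ be prime to $n$. Then there is a simple bundle on $Y$ of rank $r$ with determinant $N^{-1}$.
\end{Lemma}

\begin{proof}
Bundles on $Y$ are unobstructed. So $\OO^{r-1}\oplus N^{-1}$ belongs to a smooth irreducible family with surjective KS maps. Suppose that its general member $A$ is not simple. Then $A$ has an endomorphism with image $I\ne0,A$. After a dominant base change, both $I$ and $A/I$ vary in flat families of quotients of $A$.

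Let $Q$ be either of them. The map $\Ext^1(A,A)\to\Ext^1(A,Q)$ is surjective, and its composition with the KS map of $A$ factors through the KS map of $Q$. By Lemma~\ref{isotropy},
\[
\dim\Ext^1(A,Q)\le\hom(Q,Q)+[Q]^2/2\le\hom(A,Q)+[Q]^2/2 .
\]
Thus $\chi(A,Q)\ge-[Q]^2/2\ge0$. The two numbers $\chi(A,Q)$ add up to zero, so both vanish, and $[I]=aY$ with $r\chi(I)+an=0$. Hence $a=0$ or $a=r$. Then one of the sheaves $Q$ has finite length, and $\chi(A,Q)=0$ forces $Q=0$. This is a contradiction.

Finally, we adjust the determinant using the divisibility of $\Pic^0(Y)$.
\end{proof}

Let $A$ be a simple bundle. For a subsheaf $I\neq0,A$ we have $\Hom(A,I)=0$, and for a quotient $Q\ne0,A$ we have $\Hom(Q,A)=0$. Therefore
\begin{equation}\label{stab}
\chi(A,I)=-\hom(I,A)<0,\qquad \chi(A,Q)=\hom(A,Q)>0.
\end{equation}
A \emph{normalized pair} on $Y$ is a pair of simple bundles $(A,B)$ of ranks $j$ and $j+1$ with the same determinant $N^{-1}$, where $N$ is nef of degree $n$. By \eqref{stab}, every nonzero subsheaf of $A$ or $B$ has negative Euler characteristic.

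\begin{Lemma}\label{pair}
Let $(A,B)$ be a normalized pair on $Y$.
\begin{enumerate}
\item[(i)] We have $\Hom(B,A)=0$ and $\hom(A,B)=n$.
\item[(ii)] The non-injective maps have codimension $\ge2$ in $\P\Hom(A,B)$, and codimension $\ge3$ if $Y$ is smooth.
\item[(iii)] If $f\colon A\to B$ is injective and $y_1,\dots,y_s\in Y$ are distinct, then the map
\[
\Hom(A,B)\to\bigoplus_i\Hom\bigl(\ker f(y_i),\coker f(y_i)\bigr)
\]
is surjective.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The image $I$ of a nonzero map $B\to A$ would satisfy $\chi(I)=\chi(B,I)-\chi(A,I)\ge0$, which is impossible. The second assertion follows since $\chi(A,B)=n$.

(ii) Let $f\neq0$ be a general point of a component $W\subset\Hom(A,B)$ of the non-injective locus. Write $f=\iota q$, where $q\colon A\to I$ is surjective with kernel $M\ne0$, and $\iota\colon I\to B$ is injective. A tangent vector to $W$ that does not deform $I$ has the form $\iota\dot q+\dot\iota q$. Such vectors form a space of dimension at most $\hom(A,I)+\hom(I,B)-\hom(I,I)$. By Lemma~\ref{isotropy} and \eqref{stab},
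\[
\dim W\le\chi(A,I)-\chi(B,I)+[I]^2/2=n+\chi(M)+[M]^2/2 .
\]
If $[M]^2<0$, this is at most $n-2$, because $\chi(M)<0$. Otherwise $[M]=aY$ with $a\ge1$, and \eqref{stab} gives $\chi(M)<-an/j<-2$.

(iii) Let $F=\coker f$. If $\delta\phi i=0$, then $\phi i$ lifts to an endomorphism of $B$, so $\phi$ is a scalar. Thus the KS map $\Hom(A,B)\to\Ext^1(F,F)$ has corank $1$. Since $\det F$ is constant, the image is the traceless part, which is complementary to $H^1(\OO_Y)\cdot\mathrm{id}$. Hence $\Hom(A,B)$ surjects onto $H^0(\mathcal Ext^1(F,F))$. The sheaf $\mathcal Ext^1(F,F)$ has finite support, and it surjects onto each space $\Hom(\ker f(y),\coker f(y))$.
\end{proof}

\subsection{Configurations}

\begin{Lemma}\label{lines}
Let $U\subset\P^{n-1}$ be a big open subset. Let $Z\subset Y\times U$ be a closed subscheme whose fibers $Z_y$ have codimension $\ge2$ in $U$ and are reduced at their points of codimension $2$. Then for a general line $\ell\subset U$, the scheme $Z\cap(Y\times\ell)$ is finite and embeds in $Y$.
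\end{Lemma}

\begin{proof}
Suppose that a line meets $Z_y$ in length $\ge2$. Then it is a secant or a tangent of a component of codimension $2$, or it meets a fixed subset of codimension $\ge3$. Such lines have codimension $\ge2$ in the Grassmannian, while $y$ varies in a curve. For finiteness, note that a general line misses $Z_y$ for one chosen point $y$ on each component of $Y$.
\end{proof}

Let $N$ be a nef line bundle of degree $n$ on $Y$. Let $\Conf(N)$ be the variety of pairs consisting of a Cartier divisor $\mathsf p\in|N|$ and a morphism $\mathsf p\to\P^1$. We identify such a pair with the graph $\xi\subset Y\times\P^1$. If $\Conf(N)$ is nonempty, then $h^1(N)=h^0(\OO(-\mathsf p))=0$, so $h^0(N)=n$. Also, $\Conf(N)$ is smooth over an open subset of $|N|$, with irreducible fibers of dimension $n$. Hence it is irreducible of dimension $2n-1$. Put
\[
A_\xi=R\mathrm{pr}_{Y*}I_\xi(j-1),\qquad B_\xi=R\mathrm{pr}_{Y*}I_\xi(j).
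\]

\begin{Proposition}\label{generic}
For general $\xi\in\Conf(N)$, the complexes $A_\xi$ and $B_\xi$ form a normalized pair of bundles with determinant $N^{-1}$.
\end{Proposition}

\begin{proof}
The condition is open, so one example suffices. Take a normalized pair $(A,B)$ with determinant $N^{-1}$ (Lemma~\ref{exist}). Let $U\subset\P\Hom(A,B)$ be the set of injective maps. Let $Z\subset Y\times U$ be defined by the maximal minors of the universal map. By Lemma~\ref{pair}, the hypotheses of Lemma~\ref{lines} hold. For a general line $\ell$, put $\xi=Z\cap(Y\times\ell)$. The Hilbert--Burch theorem gives an exact sequence
\[
0\to A\boxtimes\OO(-1)\to B\boxtimes\OO\to I_\xi(j)\to0 .
\]
Thus $A_\xi\simeq A$ and $B_\xi\simeq B$. The image $\mathsf p\subset Y$ of $\xi$ has a perfect structure sheaf, so it is a Cartier divisor. Finally, $\OO(-\mathsf p)\simeq\det B_\xi=N^{-1}$, so $\xi\in\Conf(N)$.
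\end{proof}

\section{Generically symplectic FO brackets}

\subsection{The degeneration divisor}

Let $(A,B)$ be a normalized pair on a smooth curve $E$, and let $\Pi$ be its bracket on $P=\P\Hom(A,B)$. Put $\om=\Pi^{-1}$ and $D=\{\Pf\Pi=0\}$. Let $Z\subset E\times P$ be defined by the maximal minors of the universal map. Let $P_0$, $P_1$, $P_2$ be the sets of injective maps whose cokernels are, respectively,
\[
\OO,\qquad\OO(-p)\oplus\OO_p,\qquad\OO(-p-q)\oplus\OO_p\oplus\OO_q\quad(p\neq q).
\]
Then $P_0=P\setminus D$, and $P'=P_0\cup P_1\cup P_2$ is open.

\begin{Proposition}\label{divisor}\leavevmode
\begin{enumerate}
\item[(i)] The set $P_2$ has codimension $\ge2$, and $P\setminus P'$ has codimension $\ge3$.
\item[(ii)] The scheme $Z$ is integral and maps birationally onto $D$. The form $\Pf\Pi$ is irreducible, and there is an exact sequence
\begin{equation}\label{HB}
0\to A\boxtimes\OO(-1)\to B\boxtimes\OO\to I_Z(j)\to0.
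\end{equation}
\item[(iii)] The map $p\colon P_1\to E$ is smooth and surjective. Its fibers are unirational symplectic leaves. The form $\om$ has a logarithmic pole along $P_1$ with residue $p^*\eta$, where $\eta$ is a nonzero holomorphic form on $E$.
\item[(iv)] Near a point of $P_h$, $h=1,2$, there are analytic coordinates including $b_1,\dots,b_h$, such that $D=\{b_1\cdots b_h=0\}$ and the vector fields $b_i\partial_{b_i}$ are Hamiltonian.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Non-injective maps are covered by Lemma~\ref{pair}(ii). The cokernel $F$ of an injective map is determined by its torsion, of some length $h$, and $\hom(F,F)\ge2h+1$. The KS map therefore has rank $\ge2h$, so the maps with cokernel $F$ have codimension $\ge2h$. It remains to note that $F$ depends on as many parameters as there are points in the support of the torsion.

(ii), (iii) Near a point $p$ of the torsion, the cokernel is presented by a column $(z-a,b)^t$, where $z$ is a flat coordinate on $E$. By Lemma~\ref{pair}(iii), the parameters $a_i,b_i$ at a point of $P_h$ are part of a coordinate system on $P$. In these coordinates $Z$ is the disjoint union of the smooth branches $\{z=a_i,\ b_i=0\}$.

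The maps with a given cokernel $F$ are parametrized by the open subset of $\Hom(B,F)$ formed by surjections with stable kernel. So the nonempty fibers of $P_1\to E$ are unirational and $P_1$ is irreducible. In the same way, the preimage of $P_2$ in $Z$ is irreducible or empty.

Each $Z_y$ is the degeneracy locus of a $j\times(j+1)$ matrix of linear forms, so it is nonempty of codimension $\le2$. By the count in (i), $Z_y\setminus P_1$ has codimension $\ge3$. Hence $p$ is surjective and $Z$ is irreducible of codimension $2$. This gives \eqref{HB}. Being Cohen--Macaulay and generically smooth, $Z$ is integral.

A general line meets $D$ in $n$ distinct points, by the proof of Proposition~\ref{generic}. Since $\deg\Pf\Pi=n$, the Pfaffian is irreducible. Thus the closed form $\om$ has a logarithmic pole along $P_1$. Its residue is a closed $1$-form whose kernel is tangent to the symplectic leaves. These leaves are the fibers of $p$, since $\im\Pi$ is the kernel of the KS map. So the residue is pulled back from $E$.

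(iv) Take $\eta=dz$. The form $\om-\sum d\log b_i\wedge da_i$ is closed and holomorphic. Evaluate it at the given point and drop the terms involving $db_i$. We get a form $\om_0$ with constant coefficients in the basis consisting of the $d\log b_i$ and the differentials of the other coordinates. It has the same residues as $\om$ and agrees with $\om$, as a logarithmic form, at the point. By Moser's argument $\om$ is locally isomorphic to $\om_0$, and $\om_0(b_i\partial_{b_i},\cdot)=da_i$.
\end{proof}

Thus $\Pi$ determines $E$, $Z$ and $\eta$. Indeed, $\C(E)$ is the field of Casimir functions on $D$, and $Z$ is the closure of the graph of $p$. We call $E$ the \emph{leaf curve}. Write the Jacobian of $(E,\eta)$ as $y^2=4x^3-g_2x-g_3$ with the form $dx/y$. Then $g_2$ and $g_3$ are functions of $\Pi$, homogeneous of degrees $4$ and $6$.

\begin{Lemma}\label{trace}
Choose affine coordinates $(u,w)$ on $P$ such that the point at infinity $o$ of the $u$-axis is not on $D$. Let $u_1(w),\dots,u_n(w)$ be the branches of $D$, and let $p_i(w)\in E$ be the corresponding values of $p$. Then
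\[
\om=\sum_{i=1}^n d\log(u-u_i)\wedge p_i^*\eta .
\]
\end{Lemma}

\begin{proof}
The trace of a holomorphic form under a proper generically finite map of smooth varieties is holomorphic. Applying this to a resolution of $D$, we see first that $\sum p_i^*\eta=0$. We also see that the right-hand side is holomorphic on the affine chart away from $D$. Along $D$ it has a logarithmic pole with residue $p^*\eta$.

Choosing another hyperplane at infinity through $o$ multiplies all $u-u_i$ by a common factor, and so does not change the sum. Hence the difference of the two sides is a holomorphic $2$-form on $P$, and it vanishes.
\end{proof}

\subsection{Deformations}

Let $\FF$ be the set of bivectors on $\P^{n-1}$ isomorphic to brackets of normalized pairs on smooth curves. We need to know that a general member of a pencil through a point of $\FF$ is again in $\FF$. For $k=1$, deformations of $\Pi$ were studied by Pym and Schedler \cite{PS}, whose approach through the cohomology of the open leaf we follow. See also \cite{MPS,Ma} for deformations of toric brackets.

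\begin{Proposition}\label{open}
The set $\FF$ is a smooth open subset, of dimension $n^2+1$, of the scheme of Poisson bivectors. The functions $g_2,g_3$ are regular on it.
\end{Proposition}

\begin{proof}
On $P'$, in the analytic topology, consider the inclusion of Poisson complexes
\[
{\textstyle\bigwedge}^\bullet T\subset{\textstyle\bigwedge}^\bullet T(*D)\simeq\Omega^\bullet(*D).
\]
We claim that it is a quasi-isomorphism. Use Proposition~\ref{divisor}(iv) and allow poles along one branch at a time. The $i$th quotient is a sum of eigenspaces of $b_i\partial_{b_i}$ with negative eigenvalues. A Hamiltonian vector field acts homotopically to zero, so these quotients are acyclic.

Thus the Poisson cohomology of $P'$ is $H^*(P_0,\C)$. By Proposition~\ref{divisor}(i) we have $H^1(P',\OO)=0$, and polyvector fields extend from $P'$ to $P$. Hence the first and second cohomology of the complex $H^0(P,\bigwedge^\bullet T)$ embed in $H^1(P_0,\C)$ and $H^2(P_0,\C)$.

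Since $D$ is irreducible, $H^1(P_0,\C)=0$, and the Gysin sequence embeds $H^2(P_0,\C)$ in $H^1(P_1,\C)$. Let $\widetilde D\to D$ be a resolution containing $P_1$. Then $H^1(\widetilde D)=H^1(E)$ by Proposition~\ref{divisor}(iii). All divisors in $\widetilde D\setminus P_1$ are contracted in $D$, with at most one exception, which lies over $P_2$. Their classes are linearly independent: intersect a relation with the top possible power of the hyperplane class, and then apply the negativity lemma. So $H^1(P_1,\C)=H^1(E,\C)$ has dimension $2$. We conclude that $\Pi$ has finite stabilizer in $PGL_n$, and that the tangent space at $\Pi$ to the scheme of Poisson bivectors has dimension $\le n^2+1$.

On the other hand, $\FF$ is the image of a smooth variety of dimension $n^2+1$. This variety parametrizes Weierstrass curves, with a normalized pair of determinant $\OO(-n\cdot0)$ and an isomorphism $\P\Hom(A,B)\simeq\P^{n-1}$. The map has finite fibers, since $(E,\eta)$ is recovered from $\Pi$ and the stabilizers are finite. Hence the target is smooth of dimension $n^2+1$ along $\FF$, and the map is flat and open. The functions $g_2,g_3$ are regular on the source, so they are regular on $\FF$.
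\end{proof}

\begin{Remark}
For $(n,k)=(5,2)$ this also gives \cite[Conjecture~D]{MP2}. In the notation of that paper, the map $\lambda_W\mapsto\pi_{5,2}(\lambda_W)$ is an injective morphism to $\FF$ from a smooth variety of dimension $26$. So it is an open embedding, and its differential is onto.
\end{Remark}

\section{Pencils of Poisson brackets}

In this section $\Pi_t=\Pi_0+t\Pi_\infty$, $t\in\P^1$, is a pencil of Poisson brackets on $P=\P^{n-1}$ that meets $\FF$. Put $\KK=\C(t)$. By Proposition~\ref{open}, the generic member of the pencil is an FO bracket over $\overline\KK$. Its leaf curve $E_\KK$, the form $\eta$ and the scheme $Z$ are determined by the bracket, so they are defined over $\KK$.

\subsection{The surface of leaves}

Let $\pi\colon X\to\P^1$ be the relatively minimal model of $E_\KK$, and let $\ZZ\subset X\times P$ be the closure of $Z$. It maps birationally onto a component of $\{\Pf\Pi_t=0\}\subset\P^1\times P$.

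\begin{Proposition}\label{surface}\leavevmode
\begin{enumerate}
\item[(i)] The functions $g_2,g_3$ restrict to binary forms on the pencil, and these define a minimal Weierstrass equation. Every $\Pi_t$ is generically symplectic.
\item[(ii)] The surface $X$ is a rational elliptic surface.
\item[(iii)] The variety $\ZZ$ has degree $m$ over $P$. It defines an \'etale morphism $\Phi\colon U\to X^{[m]}$ on a big open subset $U\subset P$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1: $X$ has no holomorphic $1$-forms.} The map $\ZZ\to P$ is dominant. Otherwise two general members of the pencil would have the same divisor $D$. Their inverses would have proportional residues, since $H^0(\widetilde D,\Omega^1)$ is $1$-dimensional, and so would be proportional.

Let $p_i(x)\in X$ be the points of $\ZZ$ over a general $x\in P$. The values $t_i=\pi(p_i)$ are distinct. Locally $p_i$ is a submersion whose fiber through $x$ is a leaf of $\Pi_{t_i}$. Therefore
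\begin{equation}\label{kernels}
p_i^*T^*X=\ker\Pi_{t_i}\subset T_x^*P .
\end{equation}
These subspaces are eigenspaces of one operator with distinct eigenvalues, so they are linearly independent. For a holomorphic $1$-form $\alpha$ on $X$, the trace $\sum p_i^*\alpha$ is a holomorphic form on $P$, and so it vanishes. Hence $\alpha=0$.

\emph{Step 2: proof of \textup{(i)}.} Fix a point of $\P^1$ and choose the coordinate $t$ so that this point is $0$. Let $v$ be the order in $t$ on $\C(P)(t)$, and put
\[
\nu=\min\bigl(v(g_2)/4,\ v(g_3)/6\bigr).
\]
We claim that all coefficients of $\om=\Pi_t^{-1}$ in affine coordinates satisfy
\begin{equation}\label{bound}
v(\om)\ge-\nu .
\end{equation}

Embed the algebraic closure of $\C(P)(t)$ in the field of Puiseux series over $\overline{\C(P)}$. A coordinate derivation $\partial$ of $P$ acts on the coefficients of the series. So it kills $\overline\KK$ and does not decrease $v$. In particular $v(\partial\log(u-u_i))\ge0$.

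Write the curve over $\overline\KK$ as $y^2=4\prod(x-e_a)$, with $\eta=dx/y$. Then $\min v(e_a-e_b)=2\nu$. For a point $(x,y)$ of this curve with $y\neq0$, let $v_1\le v_2\le v_3$ be the numbers $v(x-e_a)$. We have $v_1\le2\nu$ and $v(\partial x)\ge v_3$. Hence
\[
v(\partial x/y)\ge v_3-(v_1+v_2+v_3)/2\ge-v_1/2\ge-\nu .
\]
Now \eqref{bound} follows from Lemma~\ref{trace}.

Since $\Pi_t$ is regular at $t=0$, we have $v(\om)\le0$. So $\nu\ge0$ at every point, and $g_2,g_3$ are binary forms of degrees $4$ and $6$. If $\nu\ge1$ at some point, they are constant multiples of $t^4$ and $t^6$. Then the Jacobian fibration of $X$ is a product, so $\chi(\OO_X)=0$, contradicting Step~1.

Thus $\nu<1$ everywhere. The Weierstrass equation is therefore minimal, and $\chi(\OO_X)=1$. Moreover, the integer $v(\om)$ is greater than $-1$. So $\om$ is regular at $t=0$, and $\Pf\Pi_0\ne0$.

\emph{Step 3: proof of \textup{(ii)} and \textup{(iii)}.} The form $\Pf\Pi_t$ has bidegree $(m,n)$. It is irreducible over $\KK$, and by (i) it has no factor depending only on $t$. So it is irreducible, and $\ZZ$ has degree $m$ over $P$.

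Let $U$ be the domain of the resulting rational map $\Phi$ to $X^{[m]}$. By \eqref{kernels}, $\Phi$ is dominant. Its composition with $X^{[m]}\to S^m\P^1=\P^m$ is given by the coefficients of $\Pf\Pi_t$, which are forms of degree $n$ without a common factor.

Let $\mu_b$ be the multiplicities of the multiple fibers of $X$, and put $\epsilon=\sum(1-1/\mu_b)$. By Kodaira's formula, $K_X$ is numerically $\epsilon-1$ times a fiber. Hence $K_{X^{[m]}}$ is numerically $\epsilon-1$ times the pull-back of $\OO_{\P^m}(1)$. The ramification formula for $\Phi$ on a general line reads
\[
-n=n(\epsilon-1)+\deg\operatorname{Ram}(\Phi).
\]
So $\epsilon=0$ and $\Phi$ is \'etale. Now $-K_X$ is the class of a fiber and $H^1(\OO_X)=0$, so $X$ is rational. Any $(-1)$-curve is a section.
\end{proof}

Over $U$, the variety $\ZZ$ is the pull-back of the universal subscheme; we write $\ZZ_x$ for its fibers. Suppose that $\ZZ_x=\{p_1,\dots,p_m\}$ is reduced, and choose the coordinate $t$ so that $\Pi_\infty$ is nondegenerate at $x$. By \eqref{kernels} and continuity, near $x$ the pencil is block diagonal for the decomposition $TP=\bigoplus p_i^*TX$, and
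\begin{equation}\label{blocks}
\Pi_t=(t-t_i)\Pi_\infty\quad\text{on the $i$th block.}
\end{equation}

\subsection{The exceptional pair}

\begin{Proposition}\label{exceptional}
There are exceptional bundles $A,B$ on $X$ with $\Ext^*(B,A)=0$ that restrict to a normalized pair on every fiber. The bundle $\WW=\pi_*\mathcal Hom(A,B)$ is trivial. There is an isomorphism $P\simeq\P\Hom(A,B)$ under which $\Pi_t$ is the bracket of $(A|_{X_t},B|_{X_t})$, up to a scalar, for every smooth fiber $X_t$.
\end{Proposition}

\begin{proof}
For a general line $\ell\subset U$, let $\ZZ_\ell=\ZZ\cap(X\times\ell)$. This is a Cohen--Macaulay curve. It is flat over the base of $\pi$, because no $\Pf\Pi_t$ vanishes on $\ell$. Put
\[
A=R\mathrm{pr}_{X*}I_{\ZZ_\ell}(j-1),\qquad B=R\mathrm{pr}_{X*}I_{\ZZ_\ell}(j).
\]
By flatness, the formation of $A$ and $B$ commutes with restriction to fibers.

\emph{Step 1: general fibers.} There is a finite set $\Sigma\subset\P^1$, independent of $\ell$, with the following property. For $t\notin\Sigma$, the bracket $\Pi_t$ comes from a normalized pair on $X_t$, and $\ZZ\cap(X_t\times P)$ is its scheme $Z$. By \eqref{HB}, this pair is $(A|_{X_t},B|_{X_t})$. So we get an isomorphism $g_t$ from $P$ to $\P\Hom(A|_{X_t},B|_{X_t})$ that carries $\Pi_t$ to the bracket of the pair.

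\emph{Step 2: the remaining fibers.} Let $Y=X_b$ with $b\in\Sigma$. For $y\in X$, the subschemes containing $y$ form a generically reduced locus of codimension $2$ in $X^{[m]}$. Since $\Phi$ is \'etale, Lemma~\ref{lines} applies. Therefore $\ZZ_\ell$ embeds in $X$ near $Y$. After choosing a parametrization $\lambda\colon\P^1\to\ell$, we get a point
\[
\xi=\ZZ_\ell\cap(Y\times\ell)\in\Conf(N).
\]
Here $N$ is the restriction to $Y$ of the class of the image of $\ZZ_\ell$ in $X$. It is nef of degree $n$, and it does not depend on $\ell$ because $\Pic X$ is discrete.

We claim that the map $\lambda\mapsto\xi$ has injective differential. Let $\dot\lambda\in H^0(\P^1,\lambda^*TP)$ be in the kernel. At each point $x\in\ell$ where $\Pi_b$ is degenerate, $\ZZ_x$ is reduced. Indeed, in $X^{[m]}$ the non-reduced subschemes meeting $Y$ have codimension $2$.

Near $x$, the curve $\ZZ_\ell$ is the union of the graphs of the maps $p_i\lambda$. These graphs are deformed by the components $\dot\lambda_i$ of $\dot\lambda$ in the decomposition $TP=\bigoplus p_i^*TX$. Since $\xi$ is not deformed, $\dot\lambda_i$ is divisible by $t_i-b$. By \eqref{blocks}, $\Pi_b^{-1}\dot\lambda$ is regular at $x$. So it is a global section of $\lambda^*\Omega^1_P$, and it must vanish. This proves the claim.

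Both the space of parametrized lines and $\Conf(N)$ have dimension $2n-1$. Hence $\xi$ is a general point of $\Conf(N)$. By Proposition~\ref{generic}, $(A|_Y,B|_Y)$ is a normalized pair.

\emph{Step 3: exceptionality.} It follows that $A$ and $B$ are vector bundles. Their sheaves of traceless endomorphisms are acyclic on all fibers, so $A$ and $B$ are exceptional. In particular they are rigid, and so they do not depend on the general line $\ell$. By Lemma~\ref{pair}(i), $\WW=R\pi_*\mathcal Hom(A,B)$ is a bundle of rank $n$. By Serre duality, $\Ext^*(B,A)$ is dual to $H^{2-*}(\P^1,\WW(-1))$.

For $x\in\ell$, push forward the sequence $0\to I_{\ZZ_\ell}(j-1)\to I_{\ZZ_\ell}(j)\to I_{\ZZ_x}\to0$. We get an exact sequence
\[
0\to A\xrightarrow{f_x}B\to I_{\ZZ_x}\to0 .
\]
By \eqref{HB}, $f_x|_{X_t}$ represents $g_t(x)$ for general $t$. Computing $\chi(I_{\ZZ_x},I_{\ZZ_x})$ in two ways, we find
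\[
1-2m=2-\chi(A,B)-\chi(B,A)=2-n-2\deg\WW .
\]
So $\deg\WW=0$. A general point $x\in P$ lies on a general line, so the sections $f_x$ generate $\WW$ generically. Hence $\WW$ is trivial, and $\Ext^*(B,A)=0$.

Finally, $g_t(x)=[f_x]$ for general $t$ and $x$, so $g_t$ does not depend on $t$. The assertion about brackets extends to all smooth fibers by continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}\label{proofA}

The ``if'' part is \cite[Theorem~4.4]{HP}. For the converse, apply Proposition~\ref{exceptional} to the pencil $\langle\Pi,\Pi'\rangle$. It remains to turn $(A,B)$ into a pair of the form $(\OO_S,\VV)$.

Put $C=-c_1(A)$ and $e=k+1$, and let $Y$ denote a fiber. By \eqref{congr}, there is an integer $r>0$ with $nr=(j+1)e-1$ or $nr=je+1$; we fix one such choice. In both cases
\begin{equation}\label{between}
je<nr<(j+1)e .
\end{equation}

We use the following theorem of Bridgeland \cite[Section~4 and Theorem~1.2]{Br}. Let $H$ be a polarization with $H\cdot Y$ prime to $e$. The $H$-stable sheaves $G$ on fibers that deform to bundles of rank $r$ and degree $-e$ on smooth fibers have a fine moduli space $S$. It is a relatively minimal elliptic surface, and the universal sheaf $\mathcal G$ defines an equivalence of derived categories. Since $X$ has a section, the generic fibers of $S$ and $X$ are isomorphic. So $S$ is a rational elliptic surface.

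Take $H=aC+H_0+a'Y$, where $H_0$ is ample and $a'\gg a\gg0$. Since $\gcd(n,e)=1$, we can make $H\cdot Y$ prime to $e$. Put
\[
\theta(I)=nr\chi(I)+e\,C\cdot[I].
\]
For large $a$, stability of $G$ implies that $\theta\le0$ on its subsheaves and $\theta\ge0$ on its quotients.

Let $I$ be the image of a nonzero map $G\to A|_Y$. By \eqref{stab}, $C\cdot[I]\le-j\chi(I)$ and $\chi(I)<0$. So $\theta(I)\le(nr-je)\chi(I)<0$, a contradiction.

Let $I$ be the image of a nonzero map $B|_Y\to G$. Then $\theta(I)\le0$, and so $\chi(I)\le0$. By \eqref{stab} and \eqref{between},
\[
\theta(I)\ge(nr-(j+1)e)\chi(I)\ge0.
\]
The first inequality is strict unless $I=B|_Y$, and in that case the second is strict. This is again a contradiction. Thus $\Ext^1(A,G)=\Hom(B,G)=0$ for all $G\in S$.

It follows that the anti-equivalence $M\mapsto R\mathrm{pr}_{S*}(M^\vee\ot\mathcal G)$ sends $A$ to a bundle $A_1$ of rank $nr-je$. It sends $B$ to $B_1[-1]$, where $B_1$ is a bundle of rank $(j+1)e-nr$. One of these ranks is $1$ and the other is $k$. Put
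\[
\VV=A_1^\vee\ot B_1\ot\om_S^{-1}.
\]
This is an exceptional bundle of rank $k$. The vanishing of $\Ext^*(B,A)$ gives $H^*(\VV\ot\om_S)=0$, so $(\OO_S,\VV)$ is an exceptional pair.

On smooth fibers, $(A,B)$ corresponds to $(\VV[-1],\OO)$ under an equivalence or an anti-equivalence. The induced isomorphism between $\P\WW$ and $\P(\pi_*\VV)^\vee$ is defined over all of $\P^1$. Both projective bundles are trivial, so it is constant. Hence $\kappa$ sends the equation of a general fiber $S_t$ to a nonzero multiple of $\Pi_t$, and its image is our pencil. \qed

\begin{Remark}\label{canonical}
The construction of $(S,\VV)$ works over any field of definition of the pencil: choose $\ell$ and $H_0$ over that field. Since $g_2^3\ne27g_3^2$ at $\Pi$, the fiber of $X$ over $\Pi$ is smooth. It is the leaf curve of $\Pi$, and the restrictions of $A$ and $B$ to it are determined by \eqref{HB}. So the corresponding fiber $E\subset S$, the bundle $\VV|_E$ and the isomorphism $P\simeq\P H^0(E,\VV|_E)^*$ do not depend on the pencil through $\Pi$.
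\end{Remark}

\section{Linear spaces of Poisson brackets}

\subsection{Varying the surface}

Let $(\OO_S,\VV)$ be an exceptional pair on a rational elliptic surface, with $\VV$ of rank $k$ and $-K_S\cdot c_1(\VV)=n$. We start with two observations.

First, $\VV$ is stable on smooth fibers, since $\Ext^1(\VV,\VV\ot\om_S)=0$. The generic fiber of $S$ has a rational point, so the equivalence in Lemma~\ref{normalize} identifies it with the leaf curve. This curve is not constant, so $\kappa$ is injective. By Proposition~\ref{surface}(i), $g_2$ and $g_3$ on $\im\kappa$ give a minimal Weierstrass equation of $S$.

Second, $\VV$ is determined by $c_1(\VV)$. Indeed, two such bundles have the same Chern character, so $\chi(\VV,\VV')=1$. Thus there is a nonzero map $\VV\to\VV'$ or $\VV'\to\VV\ot\om_S$. It is generically invertible by stability. Its determinant excludes the second case, and shows that the map is an isomorphism in the first.

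Fix $\Pi$, together with a presentation $(E,\VV_0)$ of it, and put $J=\Pic^0(E)$. Let $\CC\subset\P(H^0(P,\bigwedge^2T)/\Pi)$ be the projective variety of Poisson pencils through $\Pi$.

Let $\Lambda=\langle h,e_1,\dots,e_9\rangle$ be the Picard lattice of a plane blown up at nine points, and let $K\in\Lambda$ be the canonical class. Let $\widetilde T$ be the variety of homomorphisms $\tau\colon\Lambda\to\Pic E$ with $\deg\tau(x)=-K\cdot x$ and $\tau(K)=\OO$. Given $\tau$, embed $E$ in the plane by $\tau(h)$ and blow up the points $\tau(e_i)\in E$ in succession. This gives a smooth family of rational elliptic surfaces $S_\tau$ with a fiber $E$, which includes all such surfaces.

We use three standard facts (see \cite{DO} and \cite[Chapter~V, \S3]{Bou}).
\begin{itemize}
\item The isometries of $\Lambda$ fixing $K$ form the affine Weyl group of type $E_8$.
\item If $\tau$ vanishes on no root, then this group changes only the marking of $(S_\tau,E)$.
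\item The stabilizer of a class $c$ with $K\cdot c\ne0$ is generated by the reflections fixing $c$.
\end{itemize}

Fix $c\in\Lambda$ with $-K\cdot c=n$. Let $R$ be the set of roots orthogonal to $K$ and $c$, with Weyl group $W$ and root lattice $Q$. Let $T$ be a connected component of $\{\tau\mid\tau(c)=\det\VV_0\}$. Assume that for some $\tau\in T$ there is an exceptional pair $(\OO,\VV)$ on $S_\tau$ with $\operatorname{rk}\VV=k$ and $c_1(\VV)=c$. Exceptional pairs deform, so such $\tau$ form a dense open subset $T^\circ$. On this subset $\VV|_E\simeq\VV_0$, and we get a morphism
\[
\psi\colon T^\circ\to\CC,\qquad\tau\mapsto\im\kappa .
\]
The group $J\ot Q$ acts on $T$ by $\tau\mapsto\tau+(\alpha\cdot{-})z$, for $z\in J$ and $\alpha\in Q$. The reflection in $\alpha\in R$ moves $\tau$ by $\tau(\alpha)\ot\alpha$. So $W$ preserves each orbit of $J\ot Q$.

\begin{Lemma}\label{psi}
The map $\psi$ extends to a $W$-invariant morphism $T\to\CC$. The line bundle $\psi^*\OO(1)$ has degree $2$ on every orbit curve parametrized by $J\ot\alpha$, $\alpha\in R$.
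\end{Lemma}

\begin{proof}
Put $\Delta=g_2^3-27g_3^2$. Represent a point of $\CC$ by $\Pi'$ with $d\Delta_\Pi(\Pi')=0$; this determines $\Pi'$ up to a scalar. By Proposition~\ref{open}, the coefficients of $t^i$ in $g_2(\Pi+t\Pi')$ and $g_3(\Pi+t\Pi')$ are sections of $\OO(i)$ on $\CC$. The ten coefficients with $i>0$ have no common zero, by minimality in Proposition~\ref{surface}(i). So they define a finite morphism $\rho$ from $\CC$ to a weighted projective space.

Apply the same recipe to the Weierstrass equation of $S_\tau$. We get sections of $\NN^{-i}$ on $\widetilde T$, where $\NN$ is the line bundle with fibers $H^0(E,N_{E/S_\tau})$. They define a morphism $\rho'$ on $\widetilde T$, and $\rho'=\rho\psi$ on $T^\circ$. Since $\rho$ is finite and $T$ is smooth, $\psi$ extends to $T$. Moreover, $\psi^*\OO(1)$ is numerically equivalent to $\NN^{-1}$.

No root lies in the span of $K$ and $c$, so a general $\tau\in T$ vanishes on no root. The $W$-invariance now follows from the uniqueness of $\VV$. Similarly, $\rho'$ is invariant under the whole affine Weyl group. All roots are conjugate, so it suffices to compute the degree of $\NN^{-1}$ for $\alpha=e_1-e_2$. We have $N_{E/S_\tau}=\OO_E(3h-\sum p_i)$, where $p_i=\tau(e_i)$, and $p_1,p_2$ move by opposite translations. The fiber of this bundle at a fixed point of $E$ has degree $-2$ along $J$.
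\end{proof}

The next step uses the description of $(J\ot Q)/W$ that goes back to Looijenga \cite{Lo}.

\begin{Lemma}\label{orbits}
We have $R=\bigoplus A_{r_i}$. For every orbit $O\subset T$ of $J\ot Q$, there is an isomorphism $O/W\simeq\prod\P^{r_i}$ under which $\OO_\CC(1)$ pulls back to $\OO(1,\dots,1)$.
\end{Lemma}

\begin{proof}
The map $J\ot Q\to\Hom(Q,J)$ is surjective. So $O$ contains a point $\tau$ vanishing on $Q$, and the orbit map $J\ot Q\to O$ at this point is $W$-equivariant.

Let $Q_i$ be the root lattice of an irreducible component of $R$, of rank $r_i$, with Weyl group $W_i$. The pull-back of $\OO(1)$ to $J\ot Q_i$ has a $W_i$-invariant Hermitian form. By Lemma~\ref{psi}, this form is given by the Cartan matrix. So the top self-intersection is $r_i!\det Q_i$.

The line bundle descends to $(J\ot Q_i)/W_i$, so this number is divisible by $|W_i|$. But $|W_i|$ equals $r_i!\det Q_i$ times the product of the coefficients of the highest root \cite[Chapter~VI, \S2]{Bou}. Hence all these coefficients are $1$, and the component has type $A$.

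For type $A$, the quotient $(J\ot Q_i)/W_i$ is a complete linear system $\P^{r_i}$ on $E$, and our line bundle has degree $1$ on it. We get a morphism $\prod\P^{r_i}\to\CC$ that embeds each slice $\P^{r_i}\times\{\mathrm{pt}\}$ linearly.

It remains to see that $J\ot Q$ acts freely on $O$. An element $\gamma$ of the stabilizer is fixed by $W$. So it acts on $\prod\P^{r_i}$ factor by factor, preserving the map to $\CC$. Each factor contains a fixed point, so for every $i$ there is an invariant slice $\P^{r_i}\times\{\mathrm{pt}\}$. This slice is embedded, so $\gamma$ acts trivially on it. Thus translation by $\gamma$ coincides with an element of $W$, and $\gamma=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{B} and Corollary~\ref{C}}

\begin{proof}[Proof of Theorem~\ref{B}]
(i) Choose a marking of $S$, and let $E$ be the fiber over $\Pi$. Then $S=S_\tau$ with $\tau\in T^\circ$ and $c=c_1(\VV)$. Apply Lemma~\ref{orbits} to the orbit of $\tau$. The slice $\P^{r_i}$ through $\tau$ maps to a linear subspace of $\CC$ containing $\psi(\tau)$. The union of the corresponding pencils is a linear space of Poisson brackets of dimension $r_i+2$.

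(ii) Let $L$ be such a linear space, and put $M=\P(L/\Pi)\subset\CC$. Apply Remark~\ref{canonical} over the field $\C(M)$. Over a dense open subset of $M$ we get a family of pairs $(S,\VV)$ with a fixed fiber $(E,\VV_0)$.

After shrinking, the family acquires a marking on a finite Galois cover $\widetilde M$. This gives a map $\widetilde M\to T^\circ$, for some $c$ and $T$, whose composition with $\psi$ is the projection to $M$. The Galois group acts on $\Lambda$ fixing $K$ and $c$, so it acts through $W$. We obtain a rational map $M\dashrightarrow T/W$ lifting the inclusion $M\subset\CC$.

Its composition with $T/W\to T/(J\ot Q)$ is constant, because the target is a torsor under an abelian variety. Hence $M$ lifts to $O/W=\prod\P^{r_i}$ for a single orbit $O$. A general line in $M$ lifts to a curve of degree $1$ with respect to $\OO(1,\dots,1)$, and this curve lies in a slice. So two general points of $M$ differ in only one coordinate. Since $M$ is irreducible, it lifts into one slice. That slice contains the image of a point of $T^\circ$, so it gives one of the spaces in (i).
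\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Any $(S,\VV)$ can be deformed, keeping $R(S,\VV)$, so that $S$ has twelve nodal fibers. Then every elliptic curve occurs as a fiber. So by Theorems~\ref{A} and~\ref{B} the maximal dimension does not depend on $E$.

Since $\sum r_i\le8$, the dimension is at most $10$, with equality only if $R=A_8$. The lattice $\langle K,c\rangle^\perp$ is the kernel of the homomorphism $E_8\to\mathbb Z/n$ given by pairing with $c$. If its root system is $A_8$, it is a proper sublattice containing $A_8$. So it has index $3$, and $3\mid n$.

For the last assertion, let $\VV$ be the dual of the kernel of the evaluation map $H^0(T_{\P^2}(1))\ot\OO\to T_{\P^2}(1)$. The pair $(\OO,\VV)$ is obtained from the exceptional pair $(\OO,T_{\P^2}(1))$ by mutation and duality. We have $\operatorname{rk}\VV=13$ and $c_1(\VV)=5h$. Pull $\VV$ back to the blow-up at the base points of a pencil of cubics. Then $n=15$, and the roots $e_a-e_b$ form a system $A_8$.
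\end{proof}

\subsection{Brackets that are not generically symplectic}

\begin{Proposition}\label{unbounded}
For $a\ge2$, every elliptic curve gives an FO bracket of type $q_{4a,2a-1}$ that lies in an $a$-dimensional linear space of Poisson brackets.
\end{Proposition}

\begin{proof}
Take distinct line bundles $L_1,\dots,L_a$ of degree $2$. Put $F=\bigoplus H^0(L_i)^*\ot L_i$ and $\VV=F/\OO$, where $\OO\to F$ is the coevaluation map. The bundle $\VV$ is obtained from $\OO$ by the inverse spherical twists along the mutually orthogonal $L_i$. So it is simple, and hence stable, of rank $2a-1$ and degree $4a$.

By \eqref{conormal}, its bracket $\Pi$ vanishes at the point $u$ given by the extension $F$, and $T_u^*P\simeq\mathfrak{gl}_2^{\oplus a}/\C$ as a Lie algebra. The center $\mathfrak z$ of this Lie algebra has dimension $a-1$.

Take an affine chart centered at $u$, with Euler field $\mathrm{Eu}$. The coefficients of a global bivector in this chart have degree $\le3$. Write $\Pi=\Pi^{(1)}+\Pi^{(2)}+\Pi^{(3)}$ according to the degree.

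For $l\in\mathfrak z$, viewed as a linear function, the vector field $\zeta=l\cdot\mathrm{Eu}$ extends to $P$, and $L_\zeta$ raises the degree by one. Since $l$ is a Casimir function of $\Pi^{(1)}$, we have
\[
L_\zeta\Pi^{(1)}=-l\,\Pi^{(1)},\qquad L_\zeta(l\,\Pi^{(1)})=0.
\]
The other terms of $L_\zeta^2\Pi$ have degree $\ge4$, so $L_\zeta^2\Pi=0$. Thus $\Pi+L_\zeta\Pi=\exp(L_\zeta)\Pi$ is an FO bracket for every $l\in\mathfrak z$. The map $l\mapsto L_\zeta\Pi$ is linear and injective, and its image does not contain $\Pi$. This gives the required space.
\end{proof}

\end{document}
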